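\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Integrability of the equations $y''=c(t)y'+P(t,y)$.\\
Single-valued first integrals, from conservative to Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polynomial in $y$ of degree at least two, and let the
coefficients of $y''=c(t)y'+P(t,y)$ be holomorphic on a disc $U$. We find all
such equations that have a non-constant first integral meromorphic on
$U\times\C^2$. Up to a change of time and an affine change of $y$, they are the
autonomous conservative equations, the first and second Painlev\'e equations,
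and a special case of the fourth. No small parameter, particular solution or
growth condition is needed. In particular, the forced Duffing equation is
non-integrable for all values of its parameters. The proof analyses the
iterated integrals that make up the holonomy at infinite energy.
\end{abstract}

\section{Presentation}

When does a differential equation have a single-valued first integral, and how
is this related to the branching of its solutions in complex time? The question
goes back to Kovalevskaya, Painlev\'e and Golubev, see \cite{kozlov}. This paper
answers it for the equations $y''=c(t)y'+P(t,y)$, with $P$ polynomial in $y$ and
with arbitrary holomorphic dependence on time. The class contains the forced and
damped anharmonic oscillators, and the radial Schr\"odinger and
Ginzburg--Landau equations with polynomial nonlinearity. Theorem~\ref{main}
says that one meromorphic first integral forces the equation to be either
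conservative, after a change of variables, or one of the three Painlev\'e
equations of Table~\ref{tab}. The integral may have any growth at infinity, and
the disc of times may be arbitrarily small. Integrals that are only real
analytic are not covered.

The main idea comes from Duval and Maciejewski \cite{dm}. They study
\emph{second level}, that is twice iterated, integrals on the hyperelliptic
curves attached to a homogeneous potential. They reduce the commutativity of the
Galois group to \emph{Ostrowski relations}, which are linear relations between
ordinary Abelian integrals modulo algebraic functions. They separate these
relations by characters, and they test the iterated integrals by a cohomological
argument instead of evaluating them. Our equations have in general no explicit
solution, hence no explicit variational equation. But the same curves appear as
leaves at infinite energy, and their holonomy is a series of iterated integrals.
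We apply the three devices of \cite{dm} to this whole series.

Two more ingredients are needed. A meromorphic integral may have an essential
singularity at infinity, so it has no leading term. We get round this with the
iterated commutators of Ghys \cite{ghys}, followed by a descent similar to those
of Rebelo and Reis \cite{rr} and Rib\'on \cite{ribon}. Next, a family of
Chebyshev potentials passes the second level test in every degree. It is
eliminated at the third level, except in degrees $3$, $4$ and $6$.

Let us situate the result. The theorems of Kozlov \cite{kozlov} and Ziglin
\cite{ziglin} on single-valued integrals need a small parameter or a known
solution. For the Duffing equation, Yagasaki \cite{yagasaki} and Motonaga and
Yagasaki \cite{my} exclude integrability with analytic or meromorphic dependence
on a small forcing parameter. Lewis and Leach \cite{ll} found the potentials with
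an integral of degree at most two in $y'$. Casale and Weil \cite{cw} and Casale
and Davy \cite{cd} exclude algebraic invariants for particular equations. The
Painlev\'e test and its weak forms describe the movable singularities
\cite{flt,fh,shimomura}. That dense branching should prevent integrability is
the principle of the poly-Painlev\'e test \cite{kc}. A holonomy group at infinity
was studied for the sixth Painlev\'e equation in \cite{bgk}. To our knowledge, no
classification of meromorphic integrals was known for this class in any degree.

The paper is organised as follows. In Section~2 we state the theorem and rewrite
the equation over a hyperelliptic curve. In Section~3 we arrange the iterated
integrals by level. Section~4 contains the tools. Section~5 reduces the problem
to the Chebyshev potentials, and Section~6 tests them. Examples are given in
Section~7.

\section{From the equation to a Hamiltonian system over a hyperelliptic curve}

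\subsection{The equations to deal with}

Let $k\ge3$ and consider
\begin{equation}\label{orig}
y''=c(t)y'+q_{k-1}(t)y^{k-1}+\dots+q_0(t),
\end{equation}
where the coefficients are holomorphic on a disc $U$ and $q_{k-1}$ has no zero.
Define $u$ and $T$ by $T'^2=q_{k-1}u^{k-2}$ and $u^2T'=\exp\int c$. Take $T$ as
the new time, replace $y$ by $uy+v$, and choose $v(t)$ so as to remove the term
of degree $k-2$. We obtain the \emph{normal form}
\begin{equation}\label{nf}
y''=\frac{\partial W}{\partial y},\qquad
W(t,y)=\frac{y^k}{k}+\sum_{m=1}^{k-2}b_m(t)y^m .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$k$ & Normal form ($\varepsilon\in\C$) & Type, after scaling\\ \hline
3 & $y''=y^2-t$ & $P_{\rm I}$\\ \hline
4 & $y''=y^3-2ty+\varepsilon$ & $P_{\rm II}$\\ \hline
6 & $y''=y^5-4ty^3+(3t^2+2\varepsilon)y$ & $y^2$ solves $P_{\rm IV}$ with $\beta=0$\\ \hline
\end{tabular}
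\caption{The non-autonomous integrable cases.}\label{tab}
\end{table}

\begin{theorem}\label{main}
Equation \eqref{orig} has a non-constant first integral $F(t,y,y')$ meromorphic
on $U\times\C^2$ if and only if one of the following holds for its normal form.
\begin{enumerate}
\item All the $b_m$ are constant.
\item An affine change of $t$ and a scaling of $y$ turn \eqref{nf} into an
equation of Table~\ref{tab}.
\end{enumerate}
\end{theorem}

The conditions are sufficient. In the first case we take the energy. In the
second, the Painlev\'e flow trivialises the family of spaces of initial
conditions \cite{okamoto}. Hence the value of $y^2$ at a fixed time is a
meromorphic function of $(t,y,y')\in\C^3$, and it is a first integral.

\textbf{Until the end of Section~6 we assume that \eqref{nf} has a non-constant
meromorphic first integral $F$, and that the $b_m$ are not all constant.} We
shrink $U$ whenever convenient.

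\subsection{The transformation at infinite energy}

Put $p=y'$ and $E=p^2/2-W$. The solutions are the curves tangent to the kernel of
$d(p\,dy-E\,dt)$. Let $C$ be the affine curve $\eta^2=2+2Y^k/k$. We set
\[
\omega_m=\frac{Y^m\,dY}{\eta},\qquad a=\frac12+\frac1k,\qquad
c_m=\frac{m+1}{k}-\frac12\qquad(0\le m\le k-2).
\]
The forms $\omega_m$ are a basis of $H^1(C,\C)$. The $c_m$ are distinct modulo
$\Z$, and $a=c_0+1<1$.

Write $y=E_0^{1/k}Y$ and $p=E_0^{1/2}\eta$, where $E_0=p^2/2-y^k/k$. Then
$(Y,\eta)\in C$ and
\[
p\,dy=\frac{2}{k+2}\,d(py)+\frac{E_0^a}{a}\,\omega_0 .
\]
The relation $E_0=E+\sum b_mE_0^{m/k}Y^m$ has a solution
\[
E_0=\cE(t,E,Y)=E+\sum_m b_mE^{m/k}Y^m+\cdots .
\]
This is a Laurent series in $\rho=E^{-1/2k}$ with coefficients polynomial in $Y$
and the $b_m$. It converges for small $\rho\ne0$ when $(t,Y)$ stays in a compact
set. So \eqref{nf} becomes a Hamiltonian system in the plane $(t,E)$, whose
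independent variable runs on $C$:
\begin{equation}\label{ham}
dt=\partial_E\cH,\qquad dE=-\partial_t\cH,\qquad \cH=\frac{\cE^a}{a}\,\omega_0 .
\end{equation}
For $\gamma\in H_1(C,\C)$ the \emph{period}
\[
J_\gamma(t,E)=\oint_\gamma\cH=\oint_\gamma p\,dy
\]
is an integral on the curve $p^2=2(E+W(t,y))$, with $t$ and $E$ frozen. We define
$J_0,\dots,J_{k-2}$ by $J_\gamma=\sum_mJ_m\oint_\gamma\omega_m$.

\subsection{The holonomy}

Let $\K$ be the field of formal Laurent series in $\rho$ with coefficients
meromorphic on $U$. The \emph{exponents} of a series are those of $E$, and its
\emph{leading term} has the highest exponent. The same words apply to forms,
written as $\vartheta_1\,dt+\vartheta_2\,dE/E$ with $\vartheta_1,\vartheta_2\in\K$.
Put
\[
\{f,g\}=f_tg_E-f_Eg_t,\qquad \xi_f=\{\cdot\,,f\}.
\]
If the exponents of $f$ are at most $a$, then the Lie derivative along $\xi_f$
lowers exponents by at least $1-a$.

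In the variables $(t,\rho)$, system \eqref{ham} is holomorphic at $\rho=0$, and
each $\{t\}\times\{0\}\times C$ is a leaf. A loop in $C$ therefore defines a
holonomy map
\[
(t,\rho)\longmapsto\bigl(t+O(\rho^{k-2}),\ \rho+O(\rho^{k+3})\bigr).
\]
It is holomorphic for $t$ in a smaller disc and $\rho$ small. It preserves
$dt\wedge dE$, and it preserves the restriction of $F$ to the transversal, which
is a non-constant meromorphic function for $\rho\neq0$.

The expansions of these maps form a finitely generated group $\Gamma$ of
automorphisms of $\K$. By the Magnus expansion, each $g\in\Gamma$ is
$\exp\xi_f$ for some $f\in\K$ with exponents at most $a$. We write
$\log g=\xi_f$. A closed form $\vartheta$ is invariant under $g$ if and only if
$\vartheta(\log g)$ is constant.

\section{Iterated integrals and their hierarchy}

The coefficients of the holonomy are iterated integrals on $C$. We remove all the
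exact terms from them at once, by passing to a reduced form in the spirit of
\cite{aw}. Give $E$ the weight $k$, the function $b_m$ the weight $k-m$, and each
$t$-derivative the weight $(k-2)/2$.

\begin{proposition}\label{red}
A formal canonical change of $(t,E)$, with coefficients regular on $C$,
transforms $\cH$ into $\sum_{m=0}^{k-2}L_m(t,E)\,\omega_m$, where:
\begin{enumerate}
\item $L_m$ is homogeneous of weight $(k+2)/2$, its coefficients are differential
polynomials in $b_1,\dots,b_{k-2}$, and its exponents lie in $c_m+\Z$;
\item each monomial of $L_m$ contains an even number of derivatives, and the part
without derivatives is $J_m$;
\item $L_0=E^a/a+O(E^{a-1})$ and $L_m=s_m(t)E^{c_m}+O(E^{c_m-1})$ for $m\ge1$,
where $s_m-b_m$ is a polynomial in $b_{m+1},\dots,b_{k-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each regular $1$-form on $C$ is uniquely $dG+\sum\kappa_m\omega_m$, with
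$\kappa_m\in\C$ and $G$ a combination of the $Y^{N+1}$ and $Y^N\eta$, $N\ge0$.
This decomposition respects the characters $(N,\epsilon)\in\Z/k\times\Z/2$ of the
group generated by $Y\mapsto e^{2\pi i/k}Y$ and $\eta\mapsto-\eta$.

Suppose that $\cH$ has the required form down to some exponent. Decompose its
next term as above, and apply the time one map of $\xi_G$. This replaces $\cH$ by
$\cH-dG$ plus iterated brackets of $G$ with $\cH$ and $dG$. The brackets have
lower exponents, so the process converges $\rho$-adically.

Consider a monomial with exponent $c$, with $\nu$ derivatives and with character
$(N,\epsilon)$. The conditions
\begin{equation}\label{rules}
\text{weight}=\frac{k+2}{2},\qquad c\equiv\frac Nk+\frac\epsilon2\pmod\Z,\qquad
\nu\equiv\epsilon+1\pmod2
\end{equation}
hold for the monomials of $\cH$. They are preserved by the decomposition and by
the bracket, so they hold for the generators $G$ and for the final form. Since
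$\omega_m$ has character $(m+1,1)$, we get point 1 and the parity in point 2.
Every bracket contains a derivative, so the part without derivatives has the same
periods as $\cH$.

Finally, $s_m$ has weight $k-m<k$, while a differential monomial with two
derivatives has weight at least $k$. So $s_m$ is read off from $J_m$, and point 3
follows from the expansion of $\cE$.
\end{proof}

Thus the $b_m$ are in turn polynomials in the $s_m$, and the $s_m$ are not all
constant. (Up to constant factors, they are Saito's flat coordinates for the
singularity $y^k$.) The hierarchy is the following. The first level integrals
give the $J_m$. The second level integrals give the brackets $\{J_m,J_{m'}\}$.
The terms of $L_m$ with two derivatives belong to the third level.

\section{Ingredients and tools}

\subsection{A commutator argument to pass from $F$ to a formal invariant}

\begin{proposition}\label{form}
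The group $\Gamma$ preserves a non-zero closed $1$-form with coefficients in $\K$.
\end{proposition}

\begin{proof}
For a finite set $S=S^{-1}\subset\Gamma$, put $S^{[1]}=S$ and
\[
S^{[n+1]}=\{sgs^{-1}g^{-1}: s\in S,\ g\in S^{[n]}\}.
\]
Let $S'$ consist of the elements of $S^{[2]},\dots,S^{[5]}$ and their inverses.
Take a generating set $S_0=S_0^{-1}$ of $\Gamma$ and put $S_{n+1}=S_n'$.

\emph{Step 1: $S_n=\{1\}$ for large $n$.} Fix $t_0\in U$ and a small $R>0$. On
$\Delta_R=\{|t-t_0|<R,\ |\rho|<\rho_0e^R\}$ write $g=(t+g_1,\rho e^{g_2})$ and
$\|g\|_R=\sup(|g_1|,|g_2|)$. The Taylor and Cauchy formulae in the variables
$(t,\log\rho)$ give the usual estimate \cite{ghys}. Namely, there is an absolute
constant $M$ such that, if $f^{\pm1}$ and $g^{\pm1}$ have norm at most $r/M$ on
$\Delta_R$, then their commutator is defined on $\Delta_{R-r}$ and has norm at
most $M\|f\|_R\|g\|_R/r$.

So if the elements of $S$ have norm at most $\sigma$, with $\sigma/r$ small, then
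those of $S'$ have norm at most $M'\sigma^2/r$ after the radius is decreased by
$r$. The norms of the elements of $S_0$ tend to $0$ with $\rho_0$. Fix $\rho_0$
small enough, and take $r=2^{-n-2}R$ at stage $n$. Then all the elements of all
the $S_n$ are defined on $\Delta_{R/2}$, they preserve $F$ there, and they tend
uniformly to the identity as $n\to\infty$.

Choose a point of $\Delta_{R/2}$ with $\rho\ne0$ at which $F$ is holomorphic and
$dF\ne0$. Near it there are coordinates $(F,\theta)$ with
$dt\wedge dE=dF\wedge d\theta$. For large $n$, each element of $S_n$ has there
the form $(F,\theta)\mapsto(F,\theta+\phi(F))$. Such maps commute. By analytic
continuation, $S_{n+1}=\{1\}$.

\emph{Step 2: if $S'$ preserves a non-zero closed form, then so does $S$.}
Together with Step~1, this proves the proposition. Let $H_n$ be the group
generated by $S^{[2]},\dots,S^{[n]}$, and let $Z_n$ be the $\C$-vector space of
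closed forms invariant under $H_n$. We know that $Z_5\neq0$. For $s\in S$ we have
$sH_ns^{-1}\subset H_{n+1}$, hence $s^*Z_{n+1}\subset Z_n$. There are three
cases.

(a) $H_2=\{1\}$. Then the elements of $S$ commute. If one of them is
$\exp\xi_\ell\ne1$, then $d\ell$ is invariant. Otherwise there is nothing to
prove.

(b) $H_2$ contains some $\exp\xi_\ell\ne1$, and $\log g\in\K\,\xi_\ell$ for all
$g\in H_3$. Then $H_3$ acts trivially on the field
$\K_0=\{f\in\K: df\wedge d\ell=0\}$. For $s\in S$, the function $s^*\ell$ is a
Hamiltonian of an element of $H_3$, so $S$ preserves $\K_0$. Since $H_2$ acts
trivially on $\K_0$, the derivations $\log s$ commute on $\K_0$. Put
$f_s=(\log s)\,\ell\in\K_0$. The commutation reads $f_s\,df_{s'}=f_{s'}\,df_s$.
If all the $f_s$ vanish, then $d\ell$ is invariant. If $f_{s'}\ne0$, then the
closed form $d\ell/f_{s'}$ takes a constant value on each $\log s$, so it is
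invariant.

(c) $H_3$ contains two elements whose logarithms are independent over $\K$. A
form in $Z_3$ is determined by its two constant values on them, so
$\dim Z_3\le2$. As $Z_3\supset Z_4\supset Z_5\ne0$, we have $Z_n=Z_{n+1}$ for
$n=3$ or $n=4$. This space is stable under $S$. Choose in it a non-zero
$\vartheta$ whose leading exponent is as low as possible. Then
$s^*\vartheta-\vartheta$ has a lower leading exponent, so it is zero.
\end{proof}

\subsection{Ostrowski relations and characters}

\begin{lemma}\label{ost}
There is a closed form $\vartheta\ne0$, whose exponents lie in a single class
modulo $\Z$, such that $\vartheta(\xi_{L_m})$ is constant for every $m$.
\end{lemma}

\begin{proof}
Carry the form of Proposition~\ref{form} along $C$ by the formal flow of
\eqref{ham}. Since it is invariant, we get a family $\vartheta$ of closed forms
that is single-valued on $C$. In the coordinates of Proposition~\ref{red}, it
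satisfies
\[
d_C\vartheta=-\sum_m\omega_m\,\mathcal L_{\xi_{L_m}}\vartheta ,
\]
where $\mathcal L$ is the Lie derivative. Suppose that the coefficients of
$\vartheta$ above some exponent do not depend on the point of $C$. Then the next
coefficient is a single-valued primitive of a combination of the $\omega_m$ with
coefficients constant on $C$. The integrals $\int\omega_m$ satisfy no Ostrowski
relation, so this combination is zero. By induction, $\vartheta$ is constant on
$C$, and $\mathcal L_{\xi_{L_m}}\vartheta=0$ for all $m$.

By point 1 of Proposition~\ref{red}, these equations and $d\vartheta=0$ are
homogeneous for the classes of exponents modulo $\Z$. We keep one non-zero
component of $\vartheta$.
\end{proof}

\subsection{A period is not an eigenvector of the monodromy}

Fix $t$, and suppose that $W\neq y^k/k$. The periods $J_\gamma(E)$ continue
analytically outside the critical values of $-W$, with moderate growth. They span
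a finite-dimensional space stable under continuation, and they are $O(E^a)$ at
infinity. Let $E_c$ be a critical value, and let $\mu$ be the largest
multiplicity of a root of $E_c+W$. Then $\mu\le k-1$ and
\begin{equation}\label{loc}
J_\gamma=\text{const}+O\bigl(|E-E_c|^{1/2+1/\mu}\,\bigl|\log|E-E_c|\bigr|\bigr).
\end{equation}
If $\mu=2$, the local monodromy $T$ satisfies $(T-1)^2=0$, and the periods have
the form $f+g\log(E-E_c)$ with $f,g$ holomorphic. See \cite{agv} for these facts.

\begin{lemma}\label{eig}
Let $J$ be a period that is not constant in $E$.
\begin{enumerate}
\item Some analytic continuation of $J$ is not proportional to $J$.
\item If all the critical points of $W$ are simple and
$\nu\in\mathbb{R}\setminus\Z_{\ge0}$, then the continuations of $J^\nu$ span an
infinite-dimensional space.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise $J_E/J$ is a rational function with simple poles. Its residues are
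the local exponents of $J$, and their sum is the exponent at infinity, which is
at most $a$. By \eqref{loc}, each non-zero local exponent is at least
$\frac12+\frac1{k-1}>a$. So they all vanish and $J$ is constant.

2. By point 1, some local monodromy $T$ moves $J$. Then $T^nJ=J+n\tilde J$, and
$\tilde J$ is not proportional to $J$ because $T$ is unipotent. The functions
$(1+nz)^\nu$, $n\in\Z$, are linearly independent.
\end{proof}

\section{Reducing the existence of $F$ to the Chebyshev potentials}

\subsection{Getting obstruction from the leading terms}

Put $r_m=c_m/(1-a)=(2m+2-k)/(k-2)$.

\begin{proposition}\label{lead}
After a translation of $t$, there is an index $n\ge1$ with $s_n=\kappa t^r$,
$\kappa r\ne0$, such that one of the following holds.
\begin{itemize}
\item[(A)] $r=1$, and all the other $s_m$ are constant. We put $(i,j)=(0,n)$.
\item[(B)] $s_m=\kappa_mt^{r_m}$ for all $m$, with $\kappa_m=0$ for $m>n$. We put
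$(i,j)=(n,0)$.
\end{itemize}
In both cases
\begin{equation}\label{comm}
\{L_i,L_m\}=0\quad(m\ne j),\qquad \{L_i,\{L_i,L_j\}\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\vartheta_0=E^\sigma(\beta_1(t)\,dt+\beta_2(t)\,dE/E)$ be the leading term of
the form of Lemma~\ref{ost}. It is closed, so $\beta_2'=\sigma\beta_1$. If
$\beta_1\neq0$, then $\beta_1E^{\sigma+a-1}$ is the leading term of the constant
$\vartheta(\xi_{L_0})$. So, up to a constant factor and a translation of $t$,
\[
\vartheta_0=E^{\sigma-1}dE\qquad\text{or}\qquad\vartheta_0=d(tE^{1-a}).
\]
The exponents of $\vartheta(\xi_{L_m})$ lie in $\sigma+c_m+\Z$. Hence at most one
of these constants is non-zero.

In the first case, if $s_m'\ne0$ then $\vartheta(\xi_{L_m})$ has the leading term
$-s_m'E^{\sigma+c_m-1}$. So exactly one $s_m$ is non-constant, and it is affine.
This is (A).

In the second case $\vartheta(\xi_{L_0})\ne0$, so $\vartheta(\xi_{L_m})=0$ for
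$m\ge1$. At the leading order this reads $(1-a)ts_m'=c_ms_m$, whence
$s_m=\kappa_mt^{r_m}$. Let $n$ be the largest index with $\kappa_n\ne0$. It
remains to exclude $r_n=0$, that is $n=k/2-1$. In that case $b_m=0$ for $m>n$,
$b_n$ is a non-zero constant, and $s_{k-2}=0$. The coefficient of
$E^{c_{k-2}-1}$ in $L_{k-2}$ has weight $k+2$. Here the only non-zero monomial of
that weight with an even number of derivatives is $b_n^2$. The term in $b_n^2$ of
$J_\gamma$ is
\[
\frac{b_n^2}{2}\,\partial_E\oint_\gamma\frac{y^{k-2}\,dy}{\sqrt{2E+2y^k/k}}
=\frac{b_n^2}{2}\,c_{k-2}E^{c_{k-2}-1}\oint_\gamma\omega_{k-2}.
\]
So the leading term of $L_{k-2}$ is a non-zero constant times $E^{c_{k-2}-1}$.
This contradicts $\vartheta(\xi_{L_{k-2}})=0$, and (B) holds.

In both cases $\vartheta$ vanishes on $\xi_{L_m}$ for $m\ne j$. Being closed, it
also vanishes on $[\xi_{L_i},\xi_{L_j}]$. The kernel of $\vartheta$ is a line, so
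all these fields are proportional. This gives \eqref{comm}.
\end{proof}

\subsection{Getting obstruction from the dominant part for large $t$}

The coefficients of the $L_m$ are now finite sums of powers of $t$. Put
$e=r/(k-n)$, $\deg t=1$ and $\deg E=ke$. We define the \emph{defects} of a
non-zero $s_m$ and of a derivative by
\[
\delta_m=(k-m)e-\deg s_m,\qquad \delta=1+(k-2)e/2 .
\]
By weighted homogeneity, the degree of a monomial of $L_m$ is $(k+2)e/2$ minus
the sum of the defects of its factors and of its derivatives.

We have $\delta_n=0$, and all the other defects are positive. This is clear in
case (A). In case (B) it holds because $r_m/(k-m)$ increases with $m$ and
$\delta=(k+2)/(2k-2n)$. So the part of $L_m$ of defect zero is the period $J_m^*$
of the potential $W^*$ for which $s_n=\kappa t^r$ and the other $s_m$ vanish.

For homogeneous series $f$ and $g$, Euler's identity gives
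\begin{equation}\label{euler}
t\{f,g\}=(\deg f)\,fg_E-(\deg g)\,gf_E .
\end{equation}
In particular, if $\deg g\ne0$ and $\{f,g\}=0$, then $f$ is a constant multiple
of $g^{\deg f/\deg g}$.

\begin{proposition}\label{top}
We have $n=k-2$ and $r=1$. Moreover $J_m^*=0$ for $m\ne0,k-2$, and
$\{J_0^*,J_{k-2}^*\}$ is a constant.
\end{proposition}

\begin{proof}
The relations \eqref{comm} pass to the parts of defect zero. For $m\ne i,j$ they
show that $J_m^*$ is a multiple of $J_i^*$. The exponents of these two series are
in different classes modulo $\Z$, so $J_m^*=0$. Thus $J_0^*$ and $J_n^*$ span the
space of periods of $W^*$, and analytic continuation in $E$ multiplies their
Wronskian by a constant.

By \eqref{euler}, this Wronskian is proportional to $t\{J_0^*,J_n^*\}$. The
bracket has the leading term $-\kappa rt^{r-1}E^{a+c_n-1}$. By \eqref{comm}, it is
a multiple of $(J_i^*)^\nu$ for some $\nu$. Point 1 of Lemma~\ref{eig} forces
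$\nu=0$. Hence $r=1$ and $a+c_n=1$, that is $n=k-2$.
\end{proof}

After a scaling we may assume that $s_{k-2}=b_{k-2}=-t$. Define the Chebyshev
polynomials $D_k(y,t)$ by
\[
D_k(\zeta+t/\zeta,\,t)=\zeta^k+t^k/\zeta^k .
\]
For the potential $D_k/k=y^k/k-ty^{k-2}+\cdots$ we have
\[
J_\gamma=\oint\sqrt{2E+\tfrac2k(\zeta^k+t^k\zeta^{-k})}\;(1-t\zeta^{-2})\,d\zeta .
\]
The expansion for large $E$ contains only the terms $t^{lk}E^{a-2l}$ and
$t^{lk+1}E^{c_{k-2}-2l}$, $l\ge0$. So $s_m=0$ for $m<k-2$. Therefore
$W^*=D_k/k$, up to a function of $t$. Such a function only translates $E$.

\subsection{Getting obstruction from the lower terms}

For $k$ even put $Q=\frac2k\,\partial_yD_{k/2}$, a monic polynomial of degree
$k/2-1$. For $k$ odd put $Q=0$.

\begin{proposition}\label{low}
Up to a function of $t$, we have $W=D_k/k+\varepsilon Q$ with $\varepsilon\in\C$.
\end{proposition}

\begin{proof}
Now $\delta=(k+2)/4=\deg J_i^*$, and
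\[
\delta_m=\frac{k-m}{2}\ \text{ in case (A)},\qquad
\delta_m=\frac{(k+2)(k-2-m)}{2(k-2)}\ \text{ in case (B)}.
\]
In both cases $\delta_m$ decreases with $m$, $\delta_m<2\delta$, and
$\delta_{k/2-1}=\delta$. In both cases $s_{k/2-1}$ is a constant, which we call
$\varepsilon$.

Suppose that $s_m\ne0$ for some $m\notin\{k-2,\,k/2-1\}$, and take the largest
such $m$. Let $R$ be the non-zero homogeneous part of $L_m$ of smallest defect.
This defect is positive because $J_m^*=0$. It is at most $\delta_m$ because $L_m$
contains $s_mE^{c_m}$. So $R$ contains no derivative, and it is linear in
$(s_m,\varepsilon)$. Hence $R$ is a first variation of the periods of $W^*$, that
is, a period of a form $G(t,y)\,dy/p$ with $G$ polynomial in $y$. Its
continuations span a finite-dimensional space.

On the other hand, $\{J_i^*,R\}=0$ by \eqref{comm}. So $R$ is a multiple of
$(J_i^*)^\nu$ with $\nu<1$, and $\nu\ne0$ since $c_m\notin\Z$. The critical points
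of $D_k$ are simple, so this contradicts point 2 of Lemma~\ref{eig}.

Thus only $s_{k-2}$ and $s_{k/2-1}$ can be non-zero. For $k$ even we have
$D_k=D_{k/2}^2-2t^{k/2}$. So on the curves of $W^*$, the form $Q\,dy/p$ is a
multiple of $dz/\sqrt{z^2+\text{const}}$ with $z=D_{k/2}$, and its periods are
constant. Adding $\varepsilon Q$ to $W^*$ therefore changes, to first order, only
$s_{k/2-1}$. Terms in $\varepsilon^2$ have weight at least $k+2$ and do not occur
in the $s_m$. Since the $s_m$ determine $W$, the result follows.
\end{proof}

For $k=3,4,6$ this gives the three lines of Table~\ref{tab}. It remains to
exclude the other degrees.

\section{Effective test for the Chebyshev potentials}

In this section all periods are taken on the curves of $W^*$. They span a space
of dimension two, and the bracket of any two of them is constant. Let
\[
K=\{\gamma\in H_1(C,\C): J^*_\gamma\equiv0\}
=\Bigl\{\gamma:\ \oint_\gamma\omega_0=\oint_\gamma\omega_{k-2}=0\Bigr\}.
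\]
This space is stable under the monodromy. Let $L_m^{(2)}$ be the part of $L_m$
with two derivatives, evaluated at $\varepsilon=0$, and put
$L_\gamma^{(2)}=\sum_mL_m^{(2)}\oint_\gamma\omega_m$.

For $\gamma\in K$, the period of $W$ equals
\[
\text{const}\cdot\varepsilon+\varepsilon^2N_\gamma+O(\varepsilon^3),\qquad
N_\gamma=-\frac12\oint_\gamma\frac{Q^2\,dy}{p^3}.
\]
The constant term of $Q$ does not affect this formula, because the periods of
$dy/p$ on $K$ are zero and those of $Q\,dy/p$ are constant. The part of defect
$2\delta$ of the first relations \eqref{comm} gives
\begin{equation}\label{two}
\{J_i^*,\ L_\gamma^{(2)}+\varepsilon^2N_\gamma\}=0\qquad(\gamma\in K).
\end{equation}

\subsection{Testing the third level term without computing it}

Put $X_0=p\,\partial_y+W^*_y\,\partial_p$, and let $\mathcal D$ be $\partial/\partial t$
at fixed $y$ and $p$. In the coordinates $(t,E,y)$ we have $X_0=p\,\partial_y$ and
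$\mathcal D=\partial_t-W^*_t\,\partial_E$. For a period $J$ define
\[
\Lambda_1=-\int \mathcal DJ\,\frac{dy}{p},\qquad
\Lambda_2=-\int \mathcal D\Lambda_1\,\frac{dy}{p},
\]
where the first integral starts from a branch point $p=0$.

The periods of $\Lambda_1$ are the constants $-\{J,J^*_\gamma\}$. So
$\mathcal D\Lambda_1$ is single-valued. It is also odd in $p$, regular on the
affine curve, and its poles at infinity have bounded order. Hence it is $p$ times
a polynomial in $y$, and $\Lambda_2$ is a polynomial in $y$ of bounded degree.
It is defined up to a function $\phi(t,E)$. Since
$\oint_\gamma\mathcal D\phi\,dy/p=\{\phi,J_\gamma^*\}$, this function has no effect
on the integrals below.

\begin{lemma}\label{third}
For $J=J_i^*$ and $\gamma\in K$ we have
$\displaystyle\oint_\gamma\mathcal D\Lambda_2\,\frac{dy}{p}=\{J,L_\gamma^{(2)}\}$.
\end{lemma}

\begin{proof}
Take $\varepsilon=0$, and multiply the bracket by a parameter $\hbar$, which then
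counts the derivatives. The vector field of the equation becomes
$X_0+\hbar\mathcal D$. Let $I=\sum\hbar^\nu I_\nu$ be the function $L_i$ written
in the original coordinates. It is single-valued on $C$, and $I_0=J$. By
\eqref{rules}, $I_\nu$ has the parity of $\nu$ as a function of $p$.

Along the solutions, $dI=\hbar\sum_m\{L_i,L_m\}\,\omega_m$. At order zero in
$\hbar$, the only non-zero bracket is the constant $\kappa_0=\{J_i^*,J_j^*\}$.
There is no term of order one, and the term of order two is
\[
\phi_m=\{J,L_m^{(2)}\}+\{L_i^{(2)},J_m^*\}.
\]
Put $\tilde I_1=I_1-\kappa_0\int\omega_j$, with the integral starting from a
branch point. The coefficients of $\hbar$, $\hbar^2$ and $\hbar^3$ give
\[
X_0\tilde I_1=-\mathcal DJ,\qquad X_0I_2=-\mathcal D\tilde I_1,\qquad
X_0I_3+\mathcal DI_2=\sum_m\phi_m\,\omega_m(X_0).
\]
As $\tilde I_1$ is odd, it equals $\Lambda_1$ up to a constant. So $I_2$ equals
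$\Lambda_2$ up to a function of $(t,E)$. Integrate the last equation against
$dy/p$ along $\gamma$. The term $X_0I_3$ is exact, and $J_\gamma^*=0$, which gives
the formula.
\end{proof}

Combining this lemma with \eqref{two}, we get
\begin{equation}\label{test}
\oint_\gamma\mathcal D\Lambda_2\,\frac{dy}{p}+\varepsilon^2\{J,N_\gamma\}=0
\qquad(\gamma\in K).
\end{equation}
Both terms are now convergent. So \eqref{test} remains true when $J$ is any
analytic continuation of $J_i^*$.

\subsection{Getting obstruction when $k\ne3,4,6$}

\begin{proposition}\label{last}
If $k\ge5$, then \eqref{test} implies $k=6$.
\end{proposition}

\begin{proof}
Put $y=2\sqrt t\cos u$, and translate $E$ to $h$ so that the curves are
\[
p^2=2(h+V),\qquad V=\frac{D_k-2t^{k/2}}{k}=-\frac4k\,t^{k/2}\sin^2\frac{ku}{2}.
\]
Then $\mathcal D=\partial_t-V_t\,\partial_h$. We let $h\to0$ in a sector.

\emph{The singular curve.} The curve $h=0$ has a simple branch point at $u=0$ and
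nodes at $u=\pm u_l$, where $u_l=2\pi l/k$ and $0<l<k/2$. At fixed $y$,
\[
V_t=-2t^{k/2-1}\,\frac{\sin(ku/2)\,\cos((k/2-1)u)}{\sin u}.
\]
So $V_t$ vanishes at the nodes. So does $Q$, which for $k$ even is a multiple of
$\sin(ku/2)/\sin u$. On this curve
\[
\Psi:=\int_0^uV_t\,\frac{dy}{p}=C_0\,t^{(k-2)/4}\sin\bigl((k/2-1)u\bigr),
\qquad C_0\ne0 .
\]
The function $\Psi^2$ is a polynomial in $y$, and $\Psi_l:=\Psi(u_l)$ equals
$\pm C_0t^{(k-2)/4}\sin u_l\ne0$.

\emph{The cycles.} Let $A_l$ be the cycle that vanishes at the node $l$. Let
$B_l$ be a cycle that tends to a path from $-u_l$ to $u_l$ avoiding the other
nodes. For a fixed polynomial $G(y)$,
\begin{equation}\label{lim}
\oint_{B_l}GV_t\frac{dy}{p}\longrightarrow\int_{-u_l}^{u_l}G\,d\Psi,\qquad
\oint_{A_l}GV_t\frac{dy}{p}\longrightarrow0,
\end{equation}
and all the periods of $G\,dy/p$ are $O(\log h)$. In particular
$\partial_tJ^*_{B_l}=2\Psi_l$ at $h=0$. By homogeneity, $J^*_{B_l}(t,0)$ is the
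product of $\Psi_l$ and a non-zero factor independent of $l$. The periods that
vanish at $h=0$ therefore form a line, which is spanned by $J^*_{A_1}$. It follows
that, for a suitable constant $\lambda$,
\[
\gamma=\gamma_1B_1+\gamma_2B_2-\lambda A_1\in K,\qquad
\text{where }\gamma_1\Psi_1+\gamma_2\Psi_2=0,\quad\gamma_1\gamma_2\ne0 .
\]
Here we use $k\ge5$, so that there are at least two nodes.

Among the vanishing cycles, $B_1$ meets only $A_1$. So $J^*_{B_1}$ has a
logarithm at $h=0$, and the periods without logarithm are the multiples of
$J^*_{A_1}$. By point 1 of Lemma~\ref{eig}, some continuation $J$ of $J_i^*$ is
not such a multiple. Then
\[
J=\beta h\log h+O(h^2\log h)+\text{holomorphic},\qquad \beta=\beta(t)\ne0 .
\]
All the functions of $h$ below are polynomials in $\log h$ with meromorphic
coefficients, so the estimates may be differentiated.

\emph{The dominant terms.} We have $J_{hh}=\beta/h+O(\log h)$, while $J_t$,
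$J_h$, $J_{tt}$ and $J_{th}$ are $O(\log h)$. Let $y$ lie in a small disc that
contains no zero of $V$. There
\[
\Lambda_1=J_h\int V_t\frac{dy}{p}-J_t\int\frac{dy}{p},
\]
and both integrals are holomorphic at $h=0$. Hence
\[
\mathcal D\Lambda_1=-\frac{\beta V_t\Psi}{h}+O(\log h),\qquad
\Lambda_2=\frac{\beta\Psi^2}{2h}+O(\log h),
\]
the second formula being valid up to a function of $(t,h)$. Since $\Lambda_2$ is
a polynomial in $y$ of bounded degree, this estimate holds for each of its
coefficients. Thus, coefficientwise,
\[
\mathcal D\Lambda_2=\frac{\beta V_t\Psi^2}{2h^2}+O(1/h),
\]
and \eqref{lim} gives
\[
\oint_\gamma\mathcal D\Lambda_2\,\frac{dy}{p}
=\frac{\beta}{3h^2}\,(\gamma_1\Psi_1^3+\gamma_2\Psi_2^3)+o(h^{-2}).
\]
Since $Q$ vanishes at the nodes, $N_\gamma=O(\log h)$, and so
$\{J,N_\gamma\}=O(1/h)$.

Equation \eqref{test} therefore forces $\gamma_1\Psi_1^3+\gamma_2\Psi_2^3=0$, that
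is $\Psi_1^2=\Psi_2^2$. This reads $\sin^2(2\pi/k)=\sin^2(4\pi/k)$, or
$\cos^2(2\pi/k)=1/4$. For $k\ge5$ it gives $k=6$.
\end{proof}

Propositions~\ref{low} and~\ref{last} complete the proof of Theorem~\ref{main}.

\section{Considerations about some classical equations}

For $k=4$, Theorem~\ref{main} says that $y''=y^3+A(t)y+B(t)$ has a non-constant
meromorphic first integral if and only if $A''=B'=0$.

\begin{corollary}
Let $\mu,\alpha,\beta,f,\omega\in\C$ with $\beta\omega\ne0$, and let $U$ be any
disc. The Duffing equation
\[
y''+\mu y'+\alpha y+\beta y^3=f\cos\omega t
\]
has a non-constant first integral meromorphic on $U\times\C^2$ if and only if
$f=0$ and $\mu(9\alpha-2\mu^2)=0$.
\end{corollary}

\begin{proof}
Up to constant factors, the normal form is obtained with $u=T'=e^{-\mu t/3}$.
Then $A$ is proportional to $(9\alpha-2\mu^2)e^{2\mu t/3}$, and $B$ is
proportional to $fe^{\mu t}\cos\omega t$. The function $B$ is constant only for
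$f=0$. The function $A$ is affine in $T$ only for $\mu=0$ or $9\alpha=2\mu^2$.
\end{proof}

The radial equation $y''+(N-1)y'/t=y-y^3$ is treated in the same way. With
$\nu=(N-1)/3$ we find $T'=t^{-\nu}$ and $A=t^{2\nu}+\nu(2\nu-1)t^{2\nu-2}$, up to
constant factors. This is affine in $T$ only for $N=1$. So in every other
dimension there is no meromorphic first integral on any $U\times\C^2$.

Finally, consider the equations $y''=y^{2n}+t$ with $n\ge2$. Their movable
singularities reached along paths of finite length are algebraic branch points
\cite{shimomura}, so they pass the weak Painlev\'e test. By Theorem~\ref{main},
none of them has a non-constant meromorphic first integral.

\end{document}
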